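# Width and limit shape of planar cracks in the fuse model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the width $W$ of a planar crack in the two-plate random fuse model when the screening length $\xi$ is large. For system sizes $L$ from $\xi$ up to $\xi^3$, apart from a logarithmic factor, we prove that the mean-field damage profile is asymptotically exact and that $W^2\simeq W_g^2+(L/\xi)X$. Here $W_g\asymp\xi^{4/7}$ is the width of a gradient percolation front, and $X$ is a random variable with an explicit law. Gradient percolation therefore governs the width only for $L\ll\xi^{15/7}$. In larger systems the rescaled front converges to a Gaussian process with roughness exponent $1/2$.

## 1 Introduction

A crack that advances along a weak plane develops a rough front. Measurements give a roughness exponent near $0.6$ at small scales and near $0.35$ at large scales [1]. One description treats the front as a line with long-range stiffness [2] in a random toughness field. The line has exponent $1/2$ below the Larkin length [3,4] and about $0.39$ above it [5]. The line is an assumption of that approach, as it is in perturbative treatments of fronts with a process zone [6].

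Lattice models let damage nucleate ahead of the crack. Zapperi, Herrmann and Roux [7] studied two resistor plates joined by random fuses. They identified a screening length $\xi$ and found that the simulated damage agrees with a mean-field profile. They proposed that the front is a gradient percolation front [8], with a width of order $\xi^{4/7}$ and no self-affine regime. Their measured exponent was about $0.75$, and they left the interpretation unconfirmed.

Later simulations considered correlated percolation [9] and the effect of plate thickness [10]. In a fiber bundle with an imposed threshold gradient, Gjerden, Stormo and Hansen [11] observed a crossover from percolation to elastic line behavior. On the rigorous side, Nolin [12] proved the exponent $4/7$ for independent sites with a prescribed density. In the fuse model the density is not prescribed, and the failures interact through avalanches. We know of no earlier proof of either regime in such a model.

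In this paper we derive both regimes from the Kirchhoff equations and the breaking rule. We confirm the proposal of Ref. [7] for $L\ll\xi^{15/7}$ and show that it fails for larger systems in our range. There the width grows as $\sqrt{L/\xi}$, and we obtain the limit law of the whole front.

## 2 Model

Each plate is a tilted square lattice with sites $z=(x,y)$, where $x\in\mathbb Z/L\mathbb Z$, $L$ is even, $y\ge0$, and $x+y$ is even. Unit resistors join $z$ to $(x\pm1,y\pm1)$. At every site with $y\ge1$, a fuse of conductance $\sigma$ joins the two plates.

Let $u(z)$ be $\sigma$ times the voltage difference between the plates. Put $\chi_z=1$ if the fuse is intact and $\chi_z=0$ if it is burnt. Then $u$ is the bounded solution of

$$\Delta u(z):=\tfrac12\sum_{z'\sim z}\big(u(z')-u(z)\big)=\sigma\chi_z u(z),\qquad u=\lambda\ \text{ on row }0. \tag{1}$$

We define $\xi$ by $2(\cosh\xi^{-1}-1)=\sigma$. This is the length of Ref. [7], measured in rows.

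The thresholds $t_z$ are independent and uniform on $[1,2]$. An intact fuse with $u(z)>t_z$ is *overloaded*. Overloaded fuses burn one at a time. A state with none is *stable*, and the load $\lambda$ is raised only in stable states.

By the maximum principle, $u$ increases when a fuse burns or the load rises. The final burnt set $B$ is therefore the smallest stable set at the final load, whatever the order of burning and the load steps. Moreover $z\in B$ exactly when $t_z<u(z)$.

The crack is the set of burnt fuses connected to row $0$. For this purpose only, we also count $(x\pm2,y)$ as neighbors, so that connectivity is that of the triangular lattice. Column $i$ consists of the sites with $x\in\{2i,2i+1\}$. Let $h(i)$ be the highest row reached by the crack in column $i$. The width is given by $W^2=\langle h^2\rangle-\langle h\rangle^2$, where brackets denote the average over $i$.

The simulations of Ref. [7] use a finite window that follows the crack. Here the electrode is fixed, the plates are unbounded ahead, and the load is raised until the crack length is comparable to $L$.

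## 3 Characteristic lengths

### 3.1 The flat crack

Let $S(v)=\mathbb P(t_z\ge v)$ and $f(v)=vS(v)$. The mean-field equation of Ref. [7] is $U''=f(U)$, with $U(s)=e^{-s}$ for $s\ge0$. It has the first integral $\varphi:=-U'=\Phi(U)$, where

$$\Phi(v)^2=2\int_0^v f=\begin{cases}v^2,& v\le1,\\ 2v^2-\tfrac23v^3-\tfrac13,&1\le v\le2,\\ 7/3,& v\ge2.\end{cases}$$

Thus $U$ is a decreasing bijection from $\mathbb R$ to $(0,\infty)$, and $U(-s_*)=2$ for some $s_*\in(0,1)$. Since $f\le\Phi$, the function $\log\varphi$ is 1-Lipschitz.

We write the load as $\lambda=U(-a/\xi)$, with $a$ an integer, so that $a$ is the mean-field crack length. We assume

$$\xi\le L\le \xi^3(\log\xi)^{-C_0},\qquad 3\xi\le a\le KL, \tag{2}$$

where $K$ is fixed and $C_0$ is a large constant.

A heuristic argument, not used in the proofs, explains the scales. The current transfer function computed in Ref. [7] is proportional to

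$$\frac1{|k|+\sqrt{k^2+\xi^{-2}}}=\xi^2\Big(\sqrt{k^2+\xi^{-2}}-|k|\Big).$$

The term $|k|$ produces a $1/x^2$ tail, rather than an exponential one, because the plates behind the crack are not screened. A length $x$ of the damage zone contains about $x\xi$ fuses, so its toughness fluctuates by a fraction $(x\xi)^{-1/2}$. Balancing this against a slope $h/x$ gives $h\sim\sqrt{x/\xi}$. This equals $\xi^{4/7}$ at $x=\xi^{15/7}$, and it equals $\xi$ at the Larkin length $x=\xi^3$.

### 3.2 Displacement of the profile

Set

$$u_z(h)=U\Big(\frac{y-a-h}{\xi}\Big),\qquad \varphi_z(h)=\varphi\Big(\frac{y-a-h}{\xi}\Big),$$

and define the *displacement* $H$ by $u(z)=u_z(H(z))$. It vanishes on row $0$. This change of variables is a lattice analogue of the hodograph method for free boundaries. The noise at displacement $h$ is

$$r_z(h)=A(v)\big(\mathbf 1_{\{t_z\ge v\}}-S(v)\big),\qquad v=u_z(h),\quad A(v)=v\Phi(v).$$

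A *test function* is a bounded function vanishing for $y\le0$. For test functions put

$$\mathcal E(\psi,g)=\tfrac12\sum_{\text{edges }zz'}c_0(z,z')\,\big(\psi(z)-\psi(z')\big)\big(g(z)-g(z')\big),$$

where $c_0(z,z')=\varphi_z(0)\varphi_{z'}(0)$. Write $\|\psi\|^2=\mathcal E(\psi,\psi)$. We also use

$$N=L/\xi,\qquad \ell=\sqrt N(\log\xi)^{C_1},\qquad \delta=\ell/\xi .$$

The letters $c,C$ denote positive constants. The letter $\Lambda$ denotes a power of $\log\xi$ whose exponent may change from line to line but does not depend on $C_0$ or $C_1$. We choose $C_1$ first. We then take $C_0$ so large that $\Lambda\sqrt\delta\to0$ for every $\Lambda$ that occurs. "With high probability" means outside an event of probability $O(\xi^{-10})$.

**Theorem 1.** *Under (2), with high probability,*

$$\|H\|_\infty\le\ell,\qquad \|H\|\le\Lambda\sqrt N, \tag{3}$$

*and every test function satisfies*

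$$\Big|\mathcal E(\psi,H)+\xi\sigma\sum_z\psi(z)r_z(0)\Big|\le\Lambda\sqrt{\delta N}\,\big(\|\psi\|+\|\psi\|_\infty\big). \tag{4}$$

The proof is in Section 5. Let $B_m=\{z:t_z<u_z(m)\}$, which is an independent gradient percolation. By (3),

$$B_{-\ell}\subset B\subset B_\ell .$$

Hence the fraction of burnt fuses in row $y$ is $1-S(U((y-a)/\xi))+o(1)$, uniformly in $y$. This is the mean-field profile. Also, an initial notch in the rows $y<a-2\xi$ would not change $B$, since $B$ already contains it.

### 3.3 Cells

The *layer* consists of the rows $|y-a|\le2\xi$. Bisect it in $x$, keeping columns whole, until the pieces have width between about $\xi$ and $2\xi$. These pieces are the *boxes* $Q$, and their number is of order $N$. Then bisect in both directions down to single sites. This gives $O(\log\xi)$ generations of *cells* $q$. We write $q'$ for the parent of $q$.

Extend each cell towards smaller $y$ until its sides are comparable, and let $\psi_q$ be the mean of $\psi$ on the resulting rectangle. For a single site, $\psi_q=\psi(z)$. Put $\psi_{q'}=0$ when $q$ is the whole layer.

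Within one generation these rectangles have bounded overlap, and $c_0\asymp1$ on them. The Poincaré inequality gives, in each generation,

$$\sum_q|\psi_q-\psi_{q'}|^2\le C\|\psi\|^2,\qquad \sum_{q\subsetneq Q}|\psi_q-\psi_{q'}|^2\le Ce_Q(\psi). \tag{5}$$

Here $e_Q$ is the energy in a fixed enlargement of $Q$ that contains its two neighbors, so $\sum_Qe_Q\le C\|\psi\|^2$.

Put $\omega_Q=1+C\sqrt{e_Q}\log\xi$. Summing over generations shows that the values of $\psi$ on $Q$ and its neighbors, and all $\psi_q$ with $q\subset Q$, lie within $\omega_Q$ of $\psi_Q$. Moreover

$$\sum_Q\omega_Q^2\le\Lambda\big(N+\|\psi\|^2\big),\qquad \max_{y\le a+2\xi}|\psi|\le\Lambda\|\psi\|. \tag{6}$$

The last bound holds because the effective resistance between such a site and row $0$ is $O(\log\xi)$.

## 4 Crack roughness

Let $W_g^2$ be the variance of the crack height in one column of $B_0$, on an infinitely wide lattice. It depends only on $\xi$. Define

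$$\Gamma=\int_1^2v^2(v-1)(2-v)\Phi(v)\,dv,\qquad D=\frac{18}{49}\Gamma,$$

$$G(\theta)=\sqrt D\sum_{n\ne0}\frac{\tanh(2\pi|n|\alpha)}{2\pi|n|}\,g_n\,e^{2\pi in\theta}.$$

Here $g_1,g_2,\dots$ are independent standard complex Gaussians and $g_{-n}=\bar g_n$. Let

$$X=\int_0^1G^2=\frac D{2\pi^2}\sum_{n\ge1}\frac{\tanh^2(2\pi n\alpha)}{n^2}|g_n|^2 .$$

**Theorem 2.** *Let $\xi\to\infty$ under (2), with $a/L\to\alpha\in(0,\infty)$. Then $c\xi^{4/7}\le W_g\le C\xi^{4/7}$, and*

$$W^2=(1+o(1))\Big(W_g^2+\frac L\xi X_\xi\Big), \tag{7}$$

*where $X_\xi\to X$ in law and $o(1)\to0$ in probability. In particular:*

1. *If $L\ll\xi^{15/7}$, then $W/W_g\to1$ in probability.*
2. *If $L\gg\xi^{15/7}$, then $\sqrt{\xi/L}\,\big(h(\lfloor\theta L/2\rfloor)-\langle h\rangle\big)$ converges to $G(\theta)$ in law in $L^2(0,1)$.*

Since $\mathbb E(G(\theta)-G(0))^2=D|\theta|+O(\theta^2)$, the roughness exponent in the second regime is $1/2$.

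### 4.1 Independent gradient percolation

We use two facts about site percolation of density $p$ on the triangular lattice. They concern rectangles of size $n$ and fixed aspect ratio.

* If $n\le C|p-\frac12|^{-4/3}$, each color crosses in each direction with probability at least $c$.
* The minority color crosses with probability at most $C\exp(-cn|p-\frac12|^{4/3})$.

These are the standard crossing bounds below and above the characteristic length [13,14], combined with the fact that this length is $\asymp|p-\frac12|^{-4/3}$ [15,16].

Put $w=\xi^{4/7}$ and $R=w\log^2\xi$. Let $y_c$ be the height at which $B_0$ has density $1/2$. Throughout the damage zone the density has slope of order $1/\xi$. A rectangle of size $w$ at distance $kw$ from $y_c$ is therefore crossed by the minority color with probability at most $Ce^{-ck^{4/3}}$.

Glue such rectangles using the Harris inequality. In a vertical strip of width $w$, a burnt path runs from row $0$ to height $y_c+2w$ with probability at least $c$. Likewise an intact path runs from $y=+\infty$ to $y_c-2w$ with probability at least $c$.

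Let $h_m$ be the crack height of $B_m$, for integers $|m|\le\xi/2$. The symmetry $(x,y)\mapsto(1-x,y+1)$ shows that $h_m(i)-m$ has a law independent of $m$ and $i$. Let $\mu$ be its mean on the infinitely wide lattice.

*Size of $W_g$.* A crack site at height about $y_c+kw$ requires a burnt crossing of a rectangle of size $w$ near it. In the other direction, a ladder of burnt crossings joins row $0$ to the column at height about $y_c-kw$, unless one of its rectangles fails. Hence

$$\mathbb P(|h_0(i)-y_c|>kw)\le Ce^{-ck^{4/3}}, \tag{8}$$

and $W_g\le Cw$.

A burnt vertical path and a burnt horizontal crossing give $h_0(i)\ge y_c+w$ with probability at least $c$. Two intact vertical paths, one on each side of the column and joined below $y_c$, give $h_0(i)\le y_c$ with probability at least $c$. Thus $W_g\ge cw$.

*Locality.* We claim that, with high probability, every left–right crossing by $B_m$ of any vertical strip of width $R$ is joined to row $0$ inside that strip. The argument adapts the uniqueness proof of Ref. [12].

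Take $m=0$ and a substrip of width $w$. With probability at least $c$, there is an intact horizontal crossing between $y_c$ and $y_c+w$, joined to $y=+\infty$. The highest burnt crossing then lies below $y_c+w$. Given this highest crossing, the sites below it are unconditioned. So with conditional probability at least $c$, a burnt path joins it to row $0$. Every other burnt crossing of the substrip meets this path or the highest crossing.

The substrips are independent, so the claim fails for a given strip with probability at most $Ce^{-cR/w}$. A union bound over strips and over $m$ proves the claim.

*Averages over boxes.* By locality and (8), with high probability each $h_m(i)$ equals a variable that depends only on sites within horizontal distance $R$ and lies within $R$ of $y_c+m$. Apply Hoeffding's inequality to $O(R)$ independent subfamilies. With high probability, for all boxes $Q$ and all $m$,

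$$\langle h_m-m-\mu\rangle_Q=O(\Lambda w\xi^{-3/14}),\qquad \langle(h_m-m-\mu)^2\rangle_Q=W_g^2+o(w^2). \tag{9}$$

### 4.2 Separation of the two contributions

For each box, let $m_Q$ be the integer nearest to $H_Q$, and let $j_Q=\lceil\omega_Q(H)\rceil+1$. By (3) and (6), the average of $j_Q^2$ over boxes is at most $\Lambda$, and $|m_Q\pm j_Q|\le\xi/2$.

In the columns of $Q$ and its two neighbors, $B_{m_Q-j_Q}\subset B\subset B_{m_Q+j_Q}$. Consequently, for $i\in Q$,

$$h_{m_Q-j_Q}(i)\le h(i)\le h_{m_Q+j_Q}(i).$$

For the lower bound, locality provides a path to row $0$ that stays in these columns. For the upper bound, a path of $B$ to row $0$ either stays in them or crosses a strip of width $R$ inside them. In the latter case locality applies to $B_{m_Q+j_Q}$.

The gap between the two bounds is at most $2j_Q+2R$. By (9), its mean over $Q$ is $2j_Q+O(\Lambda w\xi^{-3/14})$. Put $\varepsilon=h-h_{m_Q}$. Multiplying these two estimates and averaging over boxes gives

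$$\langle\varepsilon^2\rangle\le\Lambda\big(w+w^2\xi^{-3/14}\big)=o(w^2).$$

Now write

$$h(i)=\mu+m_Q+\gamma(i)+\varepsilon(i),\qquad \gamma=h_{m_Q}-m_Q-\mu. \tag{10}$$

By (9), $\gamma$ has mean $o(w)$ and mean square $W_g^2+o(w^2)$ in every box. Since $m_Q$ is constant on boxes, the cross terms in the variance are negligible. Thus

$$W^2=(1+o(1))\big(W_g^2+\operatorname{Var}m_Q\big), \tag{11}$$

where the variance is taken over columns.

If $L<\xi^2$, then $\operatorname{Var}m_Q\le\Lambda N=o(w^2)$, and (7) holds with $X_\xi$ any copy of $X$. From now on let $L\ge\xi^2$.

### 4.3 The Gaussian limit

Let $y_0$ be the lowest row of the layer and put $\eta(x)=H(x,y_0)$. By (6), $\langle(m_Q-\eta)^2\rangle\le\Lambda$. It therefore suffices to show that $(\eta-\langle\eta\rangle)/\sqrt N$ converges to $G$.

For $k=2\pi n/L$ with $|k|\le\pi/2$, set $\hat\eta_n=\langle\eta e^{-ikx}\rangle$. Define $\kappa$ by $\cosh\kappa=1/\cos k$, and take

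$$\psi(x,y)=e^{-ikx}\,\frac{\sinh(\kappa\min(y,y_0))}{\sinh(\kappa y_0)} .$$

Below $y_0$ this function is harmonic and $c_0=7/3$. Summation by parts shows that the edges below $y_0$ contribute

$$\frac73\,\frac L2\,|\sin k|\coth(\kappa y_0)\,\hat\eta_n \tag{12}$$

to $\mathcal E(\psi,H)$. Harmonic extension minimizes the energy, so the same computation gives

$$\sum_n|n|\,|\hat\eta_n|^2\le C\|H\|^2\le\Lambda N .$$

Choosing $n_1$ to be a sufficiently large power of $\log\xi$, the modes $|n|>n_1$ contribute $o(N)$ to the variance.

Let $0<|n|\le n_1$. The energy of $\psi$ above $y_0$ is at most $Cn^2/N$, so those edges contribute $O(\Lambda|n|)$ to $\mathcal E(\psi,H)$. Also $\|\psi\|^2\le C|n|$. Equations (4) and (12) now give, uniformly in these $n$,

$$\frac{\hat\eta_n}{\sqrt N}=-(1+o(1))\frac{3\tanh(2\pi|n|\alpha)}{7\pi|n|}Z_n+O\Big(\frac\Lambda{\sqrt N}+\Lambda\sqrt{\frac{\delta}{|n|}}\Big),$$

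where

$$Z_n=\frac{\xi\sigma}{\sqrt N}\sum_ze^{-ikx}r_z(0).$$

The squared errors sum to $o(1)$ over $|n|\le n_1$.

The variables $r_z(0)$ are independent, centered and bounded, and each row has $L/2$ sites. Hence

$$\mathbb E|Z_n|^2\to\frac12\int A(U)^2S(U)(1-S(U))\,ds=\frac\Gamma2,$$

and $\mathbb EZ_nZ_{n'}=0$ unless $n'=-n$. By Lindeberg's theorem, $(Z_n)$ converges to $\sqrt{\Gamma/2}\,(g_n)$ in finite-dimensional distributions. The factor $1/|n|$ makes the remaining tail uniformly small in mean square. This proves convergence to $G$ in $L^2$.

Equation (7) follows from (11) with $X_\xi=\operatorname{Var}m_Q/N$. If $L\gg\xi^{15/7}$, then $w^2=o(N)$, so $\gamma$ and $\varepsilon$ are negligible in (10). This proves Theorem 2. ∎

## 5 Mean-field approach

We now prove Theorem 1. Start at $a=-1$, where $H=0$ and no fuse is overloaded, and raise $a$ in unit steps. Between load steps, always burn the first overloaded fuse in a fixed enumeration. In each state, $H$ and the layer refer to the current value of $a$. Sites with $y\le0$ are omitted from all sums.

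### 5.1 An exact equation

Let $\tau_z(h)=\Delta u_\cdot(h)(z)-\sigma f(u_z(h))$ be the discretization error at fixed $h$. Subtract $\Delta u_\cdot(h)(z)$ from (1) at $h=H(z)$, and multiply by $\xi\varphi_z(H(z))$. Since $\partial_hu_z=\varphi_z/\xi$, we obtain

$$\tfrac12\sum_{z'\sim z}c(z,z')\big(H(z')-H(z)\big)=\xi\sigma A(u)\big(\chi_z-S(u)\big)-\xi\varphi_z(H(z))\tau_z(H(z)),$$

where $u=u(z)$ and

$$c(z,z')=\varphi_z(H(z))\int_0^1\varphi_{z'}\big((1-s)H(z)+sH(z')\big)\,ds .$$

In every state $\chi_z\ge\mathbf 1_{\{t_z\ge u(z)\}}$, with equality in stable states. Therefore

$$\tfrac12\sum_{z'\sim z}c(z,z')\big(H(z')-H(z)\big)\ge\xi\sigma r_z(0)+\rho_z(H(z)), \tag{13}$$

with equality in stable states, where

$$\rho_z(h)=\xi\sigma\big(r_z(h)-r_z(0)\big)-\xi\varphi_z(h)\tau_z(h).$$

If $\|H\|_\infty\le\ell$, the right side of (13) vanishes outside the layer. Since $\log\varphi$ is Lipschitz, we also have

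$$|c-c_0|\le C\delta c_0,\qquad |c(z,z')-c(z',z)|\le Cc_0\,\frac{|H(z)-H(z')|}{\xi}. \tag{14}$$

### 5.2 The noise

The difficulty is that $H$ depends on the thresholds at which the noise is evaluated.

**Lemma.** *With high probability, the following holds in every state with $\|H\|_\infty\le\ell$. Let $g$ be $H$ or its positive part $H_+$, and let $\psi$ be any test function vanishing where $g\ne H$. Then*

$$\Big|\xi\sigma\sum_z\psi(z)r_z(0)\Big|\le\Lambda\sqrt N\,\|\psi\|, \tag{15}$$

$$\Big|\sum_z\psi(z)\rho_z(g(z))\Big|\le\Lambda\sqrt{\delta N}\,\|\psi\|+\frac\Lambda\xi\big(N+\|g\|^2\big)\|\psi\|_\infty. \tag{16}$$

*Proof.* We use the self-normalized exponential bound of Bercu and Touati [17], which rests on the inequality $e^{x-x^2/2}\le1+x+x^2/2$.

For independent centered variables $\zeta_z$, put $V_q=\sum_{z\in q}(\zeta_z^2+\mathbb E\zeta_z^2)$. The inequality gives

$$\mathbb E\exp\Big(\nu\sum_{z\in q}\zeta_z-\frac{\nu^2}2V_q\Big)\le1 .$$

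All our $V_q$ are polynomially bounded in $\xi$. Markov's inequality with dyadic values of $\pm\nu$ then shows that, except with probability $\xi^{-100}$,

$$\Big|\sum_{z\in q}\zeta_z\Big|\le\Lambda\sqrt{V_q+\xi^{-20}}. \tag{17}$$

We can thus require (17) for all cells and all loads. Write $\psi(z)=\sum_{q\ni z}(\psi_q-\psi_{q'})$ and apply Cauchy–Schwarz and (5) in each generation. This gives

$$\Big|\sum_z\psi(z)\zeta_z\Big|\le\Lambda\|\psi\|\sqrt{V_{\rm layer}+1}. \tag{18}$$

Taking $\zeta_z=r_z(0)$, for which $V_{\rm layer}\le CL\xi$, proves (15).

For (16), introduce the cutoff $\vartheta(v)=\min\{1,(\xi(2-v)-1)_+\}$ and put $\tilde A=\vartheta A$. For $v\in[1,2]$, differentiation in $v$ verifies the identity

$$\tilde A(v)\big(\mathbf 1_{\{t_z\ge v\}}-S(v)\big)=M_z(v)+J_z(v),$$

where

$$M_z(v)=-\tilde A(t_z)\mathbf 1_{\{t_z<v\}}+\int_1^{v\wedge t_z}\frac{\tilde A(s)}{2-s}\,ds,$$

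$$J_z(v)=\int_1^v\beta(s)\Big(\frac{\mathbf 1_{\{t_z\ge s\}}}{2-s}-1\Big)ds,\qquad \beta=(\tilde AS)' .$$

Extend $M_z$ and $J_z$ as constants outside $[1,2]$. The function $\beta$ is bounded uniformly in $\xi$ and vanishes above $2-1/\xi$. We estimate four contributions in turn.

*(a) The martingale $M$.* Put

$$K_z(v)=\tilde A(t_z)^2\mathbf 1_{\{t_z<v\}}+\int_1^{v\wedge t_z}\frac{\tilde A(s)^2}{2-s}\,ds,$$

extended in the same way. As $v$ increases, an unexceeded threshold is reached at rate $1/(2-v)$. The elementary inequality above therefore shows that $\exp(\nu M_z-\nu^2K_z/2)$ is a supermartingale in $v$.

Let $u_n$ be the current in the $n$th state. At that time, reveal only the thresholds with $t_z<u_n(z)$. This information determines $u_{n+1}\ge u_n$. Given it, the other thresholds are independent and conditioned only on $t_z\ge u_n(z)$. Revealing thresholds in this way is familiar from epidemic models [18].

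Fix a load, put $v_z=u_z(-\ell)$, and set

$$\zeta_z=M_z(u_n(z)\vee v_z)-M_z(v_z).$$

Let $V_q$ be the sum over $q$ of the corresponding increments of $K_z$. Then $\exp(\nu\sum_q\zeta_z-\nu^2V_q/2)$ is a supermartingale in $n$. By the maximal inequality, (17) and (18) hold for all $n$ at once.

If $\|H\|_\infty\le\ell$, then

$$V_{\rm layer}\le\sum_z\big[K_z(u_z(\ell))-K_z(u_z(-\ell))\big].$$

These terms are independent, are at most $C\log\xi$, and have mean at most $C\delta$. Their sum is at most $C\delta L\xi$ with high probability. The same argument applies with the deterministic level $u_z(0)$ in place of $u_n(z)$. Subtracting the two estimates gives

$$\Big|\sum_z\psi(z)\big[M_z(u(z))-M_z(u_z(0))\big]\Big|\le\Lambda\sqrt{\delta L\xi}\,\|\psi\|. \tag{19}$$

*(b) The drift $J$.* Put $d_z(h)=J_z(u_z(h))-J_z(u_z(0))$. For fixed $h$, the derivatives $d_z'(h)$ are independent, centered and bounded.

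For an integer $m$ with $|m|\le\ell+1$, let $s_z=2-u_z(m)$. For $h\in[m,m+1]$ we have $d_z'(h)^2+\mathbb Ed_z'(h)^2\le k_z(m)$, where

$$k_z(m)=\frac C{\xi^2}\Big(\frac{\mathbf 1_{\{t_z\ge u_z(m)\}}}{s_z^2}+\frac1{s_z}\Big)\mathbf 1_{\{s_z\ge1/\xi\}} .$$

These variables are bounded by $C$ and have mean at most $C/(\xi^2s_z)$ when $s_z\ge1/\xi$. In the layer, $s_z$ increases by at least $c/\xi$ per row. Their total mean in a box is therefore $O(\log\xi)$. Write $k_q=\sum_{z\in q}k_z$. With high probability,

$$k_Q(m)\le\Lambda\quad\text{for all }Q\text{ and }m. \tag{20}$$

Apply (17) to $d_z'(h)$. By Fubini's theorem and Markov's inequality, with high probability it fails only on a set of $h$ of measure at most $\xi^{-50}$, for every cell and load. Hence $T_q(h)=\sum_{z\in q}d_z(h)$ satisfies

$$|T_q(h_2)-T_q(h_1)|\le\Lambda\int_{h_1}^{h_2}\sqrt{k_q(\lfloor s\rfloor)}\,ds+\xi^{-8} \tag{21}$$

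for all $-\ell\le h_1\le h_2\le\ell$. There are at most $\xi^5$ cells, so the terms $\xi^{-8}$ are negligible below.

Telescoping over generations gives

$$\sum_z\psi(z)d_z(g(z))=\sum_q(\psi_q-\psi_{q'})T_q(g_q)+\sum_q\psi_{q'}\big[T_q(g_q)-T_q(g_{q'})\big].$$

Since $T_q(0)=0$, equations (20) and (21) give $\sum_qT_q(g_q)^2\le\Lambda\ell^2N$ in each generation. By (5), the first sum is at most $\Lambda\ell\sqrt N\|\psi\|$.

In the second sum, consider first a generation of cells made of whole boxes. By (20), (21) and (5), it contributes at most $\Lambda\sqrt N\,\|g\|\,\|\psi\|_\infty$.

For cells strictly inside a box $Q$, all the values $g_q$ and $g_{q'}$ lie within $\omega_Q=\omega_Q(g)$ of $g_Q$. Only $C\omega_Q$ integers $m$ then occur in (21). In one generation,

$$\sum_{q\subsetneq Q}|T_q(g_q)-T_q(g_{q'})|\le\Lambda\Big(\sum_{q\subsetneq Q}|g_q-g_{q'}|^2\Big)^{1/2}\Big(\sum_mk_Q(m)\Big)^{1/2}\le\Lambda\omega_Q^2 .$$

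Summing with (6), we obtain

$$\Big|\sum_z\psi(z)d_z(g(z))\Big|\le\Lambda\ell\sqrt N\|\psi\|+\Lambda\big(N+\|g\|^2\big)\|\psi\|_\infty. \tag{22}$$

*(c) The part removed by the cutoff.* It is nonzero only where $2-2/\xi<u_z(g(z))<2$. In a box $Q$, such sites occupy at most $C\omega_Q$ rows. Each contributes at most $C(\mathbf 1_{\{t_z>2-2/\xi\}}+1/\xi)$. With high probability, no row of any box contains more than $\Lambda$ thresholds above $2-2/\xi$. The total in $Q$ is thus at most $\Lambda\omega_Q$. The same bound holds at displacement $0$.

*(d) Discretization.* With $s=(y-a-h)/\xi$,

$$\Delta u_\cdot(h)(z)=\xi^{-2}\int_{-1}^1(1-|b|)\,f\big(U(s+b/\xi)\big)\,db .$$

The function $f\circ U$ is Lipschitz and is smooth except at $0$ and $-s_*$. Also $\sigma=\xi^{-2}+O(\xi^{-4})$. Hence $\tau=O(\xi^{-3})$ when $s$ is within $1/\xi$ of these two points, and $\tau=O(\xi^{-4})$ elsewhere. It vanishes for $s<-s_*-1/\xi$ because $U$ is linear there, and for $s>1/\xi$ by the definition of $\xi$. The exceptional sites occupy at most $C\omega_Q$ rows of $Q$, so

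$$\sum_{z\in Q}\xi\varphi_z(g(z))\,|\tau_z(g(z))|\le C\omega_Q/\xi .$$

Multiply (19), (22) and the bound in (c) by $\xi\sigma\asymp1/\xi$, add (d), and use (6). This proves (16). ∎

### 5.3 Control of avalanches

We work on the event of the Lemma. Consider a state with $\|H\|_\infty\le\ell$. Take $g=H$ if the state is stable, and $g=H_+$ otherwise. Multiply (13) by $-g(z)$ and sum over $z$. The left side becomes

$$\tfrac12\sum_{\text{edges}}\big(c(z,z')g(z)-c(z',z)g(z')\big)\big(H(z)-H(z')\big).$$

On an edge where $g=H$ at both ends, (14) bounds the summand below by $(1-C\delta)c_0(g(z)-g(z'))^2$. For $g=H_+$ the same bound holds when $H(z)>0\ge H(z')$, and the summand vanishes when both values are nonpositive. The Lemma therefore gives

$$\tfrac12\|g\|^2\le\Lambda\sqrt N\,\|g\|+\Lambda\delta\big(N+\|g\|^2\big).$$

Since $\Lambda\delta\to0$, it follows that $\|g\|\le\Lambda\sqrt N$. By (6), $|g|\le\Lambda\sqrt N$ up to the top of the layer.

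Above the layer no fuse is burnt, and each $u_\cdot(h)$ with $|h|\le\xi$ solves (1) exactly. The maximum principle therefore bounds $H$ there by its extreme values on the top row of the layer.

Choose $C_1$ so that the last bound on $|g|$ is at most $\ell/4$. We have shown:

$$\|H\|_\infty\le\ell\ \Longrightarrow\ H\le\ell/4,\ \text{ and }\ |H|\le\ell/4\ \text{ if the state is stable.} \tag{23}$$

It remains to check by induction that every state satisfies $\|H\|_\infty\le\ell$.

A load step raises $u$ by at most the increase of $\lambda$, which is $O(1/\xi)$.

Next suppose a fuse $z$ burns. It lies in the layer: above the layer $u<1$, and all fuses below it were burnt in the preceding stable state, by (23). Hence $u(z)\le C$. The increase of $u$ is $\sigma u(z)$ times a Green function, which is bounded by that of $-\Delta$ with row $0$ grounded. So $u$ rises by at most $C\xi^{-2}\log\xi$.

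Up to the top of the layer, $\partial_hu_z\ge c/\xi$. Either kind of step therefore raises $H$ there by at most $C$, and the maximum principle extends the resulting upper bound to the rows above. By (23), the new state has $H\le\ell/4+C$.

Finally, $a+H$ never decreases. Comparison with the last stable state gives $H\ge-\ell/4-1$. The new state thus satisfies $\|H\|_\infty\le\ell$, which closes the induction. Every avalanche ends, because only finitely many fuses can burn. This proves (3).

To obtain (4), test (13) against $\psi$ in the final stable state. By (14), replacing $c$ by $c_0$ costs at most

$$C\delta\|\psi\|\,\|H\|+C\xi^{-1}\|\psi\|_\infty\|H\|^2 .$$

Now use (3), (16) and $N/\xi\le\delta\sqrt N$. This completes the proof of Theorem 1. ∎

## 6 Conclusions

We have derived the damage profile and the front width of the two-plate fuse model from its microscopic rules. The damage is an independent gradient percolation whose position is displaced by a slowly varying field, and the two sources of roughness add in the squared width. For $L\ll\xi^{15/7}$ the width is of order $\xi^{4/7}$, as proposed in Ref. [7]. For larger $L$ the front is self-affine with exponent $1/2$, and its width is no longer determined by $\xi$ alone. It reaches $\xi$, up to logarithms, at the end of our range.

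The results are asymptotic in $\xi$ and concern a fixed electrode. The exponent $4/7$ uses six-neighbor connectivity, whereas Theorem 1 and the Gaussian limit of the displacement do not depend on that convention. Our argument stops near $L=\xi^3$, where the displacement becomes comparable to the thickness of the damage zone. Beyond that length one expects the depinning exponent of the long-range elastic line, but we have not proved this.
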